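\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator*{\argmin}{argmin}
\allowdisplaybreaks

\begin{document}

\title{Delay and Switching in Sequential Multi-hypothesis Bandit Testing:\\ The Exact Trade-off}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study sequential tests of composite hypotheses about $K$ arms whose observations come from vector exponential families. Samples and changes of arm both carry a cost, and the probability of a wrong decision may not exceed $\alpha$. Prabhu, Bhashyam, Gopalan and Sundaresan showed, under a continuous selection assumption, that fixed switching costs leave the growth rate of the total cost in $L=\log(1/\alpha)$ unchanged. We remove the assumption and determine how much switching is needed. For every such problem, we characterise all first-order delays and limiting switching costs that can be attained at all configurations simultaneously, in terms of a routing problem without noise. An asymptotically optimal delay never requires more than $2K-2+o(1)$ expected switches. Gaussian best arm identification requires this many at every configuration, while the minimax number for Gaussian odd arm identification is $3(K-1)/2+2/K$. We also find the worst-case excess delay under a budget of $s$ expected switches. If $r(K-1)<s<(r+1)(K-1)$ for an integer $r\geq1$, it is of exact order $L^{1/(2-2^{1-r})}$. For fixed switching costs, the total cost can be brought within $O(\sqrt L)$ of the information-theoretic lower bound, and in general no closer.
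\end{abstract}

\section{Introduction}

A decision maker faces $K$ arms. Arm $i$ emits independent observations from a vector exponential family with an unknown parameter $\eta_i$, and the configuration $\eta=(\eta_1,\ldots,\eta_K)$ lies in one of $M$ known sets. The decision maker samples one arm at a time and must name the right set, with error probability at most $\alpha$. A sample costs one unit, and a move from arm $a$ to arm $a'$ costs $g(a,a')$. Throughout, $L=\log(1/\alpha)$.

The main theorem of Prabhu et al. \cite{prabhu} states that the least expected total cost is $(1+o(1))L/D^*(\eta)$, where $D^*(\eta)$ is the max-min relative entropy of Chernoff \cite{chernoff}. That theorem requires a continuous selection of the optimal sampling proportions, and it keeps $g$ fixed. Its bound on the switching cost is a small multiple of $L$, which a second limit then removes. Two questions remain. How often must a fast test switch? What can be achieved when switches are expensive? This paper answers both.

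\subsection{Remarks on the model assumptions}

1. {\em Hypotheses}. We ask that the hypothesis sets be $\sigma$-compact, and that no point of one set lie in the closure of another. The first condition covers the relatively open sets of \cite{prabhu}. Without the second, no reliable test exists. We assume no convexity, no smoothness of boundaries, and no uniqueness or continuity of the optimal proportions.

2. {\em Switching cost}. We allow $g$ to grow with $L$. Moving a sensor may take as long as the entire measurement, and an analysis with $g$ fixed cannot describe that situation.

\subsection{Results and Methodology}

{\em Converse:} On the time scale $L$, the parameter of an arm is learnt almost as soon as the arm is visited. Nothing is learnt directly about an arm that has not been visited. We therefore compare policies with {\em plans}, which are told $\eta_i$ on arrival at arm $i$ but must still spend enough time at the arms to justify their decision. A plan can simulate any policy, so no policy does better than all plans. A separate change of measure shows that a small excess delay forces a policy to visit every arm in each of several time windows.

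{\em Achievability:} A plan may depend discontinuously on the parameters, so one cannot simply feed it estimates. We first imitate a plan outside a set that is small for a given prior. A separation argument and a diagonal argument then give a guarantee at every configuration. The bounds on the excess delay come from an explicit policy that sweeps back and forth over the arms. It chooses the sample sizes in each sweep by a convex program with a logarithmic barrier. This program has a unique solution, so no selection has to be made.

\subsection{Closely related prior works}

Without switching costs, the first-order theory is well developed. It begins with Chernoff \cite{chernoff} and with Kiefer and Sacks \cite{kiefer}, who chose a design from a pilot sample. Garivier and Kaufmann \cite{garivier} treated best arm identification. Degenne and Koolen \cite{degenne19} allowed non-unique optimal proportions in one-parameter families, and Degenne and Serr\'e \cite{degenne26} found the optimal rate in general dominated models. It is thus known that the first-order delay alone needs no continuous selection.

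The slowed switching used in \cite{prabhu} is due to Vaidhiyan and Sundaresan \cite{vaidhiyan15}. For anomaly search with known distributions, optimal delay with bounded switching cost was obtained in \cite{chen,lambez}. Mwai et al. \cite{mwai} constrain the frequency of switches. Jin et al. \cite{jin} identify the best arm with optimal delay in $3+o(1)$ expected batches, and hence with $O(K)$ switches. Tuynman and Degenne \cite{tuynman} bound the number of batches in general identification problems. A lower bound on batches does not bound switches, because a policy may adapt freely while it stays at one arm. We know of no earlier characterisation of the delays and switching costs attainable with composite hypotheses.

In regret minimisation, the exponents $1/(2-2^{1-r})$ appear in Perchet et al. \cite{perchet}. Simchi-Levi and Xu \cite{simchi23} linked them to switching budgets and to shortest Hamiltonian paths. We borrow their time grid and the idea of hiding a better arm in a time window. In testing, the optimal allocation may involve all the arms, and both bounds need further arguments. Our induction over sweeps is modelled on the analyses of contextual bandits in \cite{agarwal,simchi22}. The use of priors to describe attainable risks goes back to Wald \cite{wald}, and countable unions of closed sets play a role similar to ours in Dembo and Peres \cite{dembo}.

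\subsection{Our contributions}

\begin{itemize}
\item For every problem, we give a necessary and sufficient condition for prescribed delays and switching costs to be attainable at all configurations at once (Theorem~\ref{thm:region}).
\item We sharpen the main theorem of \cite{prabhu}, without its assumption and without its second limit. We obtain the optimal worst-case exponent of the excess delay for every budget of more than $K-1$ expected switches (Theorem~\ref{thm:remainder}).
\item We show that the growth rate $1/D^*(\eta)$ persists for all switching costs of order $o(L)$, and we find the rate that replaces it for costs of order $L$ (Corollary~\ref{cor:size}).
\item We give a formula for the least switching cost compatible with optimal delay. We solve the best arm and odd arm problems with Gaussian observations in closed form (Section~\ref{sec:explicit}).
\end{itemize}

\subsection{Organisation of the paper}

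Section~\ref{sec:prelim} collects facts on exponential families, and Section~\ref{sec:model} sets up the problem. Section~\ref{sec:converse} contains the lower bounds. Section~\ref{sec:achieve} gives the policies and the two main theorems, and Section~\ref{sec:explicit} evaluates the least switching cost. The longer proofs are in the appendices.

\section{Preliminaries: Exponential family basics}\label{sec:prelim}

Arm $i$ has densities
\[
f_i(x|\eta_i)=h_i(x)\exp\big(\eta_i^T\mathbf T_i(x)-\mathcal A_i(\eta_i)\big),\qquad \eta_i\in\Psi_i,
\]
in a minimal representation, where $\Psi_i$ is an open convex subset of a Euclidean space. The function $\mathcal A_i$ is smooth, with a positive definite Hessian. Hence the map from $\eta_i$ to the expectation parameter $\kappa_i=\nabla\mathcal A_i(\eta_i)$ is a diffeomorphism onto an open set. We write $\tilde\kappa_i$ for the expectation parameter of $\tilde\eta_i$, and so on. The relative entropy
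\[
D(\eta_i\|\eta_i')=\mathcal A_i(\eta_i')-\mathcal A_i(\eta_i)-(\eta_i'-\eta_i)^T\kappa_i
\]
is convex in $\eta_i'$ and satisfies
\begin{equation}\label{eq:three}
D(\tilde\eta_i\|\eta_i')=D(\tilde\eta_i\|\eta_i)+D(\eta_i\|\eta_i')+(\eta_i-\eta_i')^T(\tilde\kappa_i-\kappa_i).
\end{equation}

Let $a^n$ and $x^n$ be the first $n$ arms and observations, and let $f(x^n|a^n,\eta)$ be the likelihood. Let $N_i^n$ count the samples of arm $i$, and let $Q_i^n$ be the sum of $\mathbf T_i(x)-\kappa_i$ over those samples. Under $\eta$, the process $Q_i^n$ is a martingale, and
\begin{equation}\label{eq:llr}
\log\frac{f(x^n|a^n,\eta)}{f(x^n|a^n,\eta')}=\sum_i\big[N_i^nD(\eta_i\|\eta_i')+(\eta_i-\eta_i')^TQ_i^n\big].
\end{equation}
Finally, let $\Sigma_m$ be a sum of $m$ independent copies of $\mathbf T_i(x)-\kappa_i$. For fixed $p\ge2$ and $\epsilon>0$, the standard moment and Chernoff bounds give
\begin{equation}\label{eq:moments}
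E\|\Sigma_m\|^p=O(m^{p/2}),\qquad P(\|\Sigma_m\|>\epsilon m)=O(e^{-cm})
\end{equation}
for some $c>0$, uniformly over $\eta_i$ in a compact set.

\section{Problem Model, Specific Examples, and Preview of the Main Results}\label{sec:model}

\subsection{Problem Model}

Let $K,M\ge2$ and $\Omega=\Psi_1\times\cdots\times\Psi_K$. The hypotheses are nonempty $\sigma$-compact sets $\Theta_1,\ldots,\Theta_M\subset\Omega$. Put $\Theta=\bigcup_l\Theta_l$ and $\Theta_{-l}=\bigcup_{m\ne l}\Theta_m$.

A policy chooses arms sequentially, possibly at random, stops after $\tau\ge1$ samples, and announces a decision $\delta$. It belongs to $\Pi(\alpha)$ if
\[
P_\eta(\tau<\infty,\ \delta=l)\ge1-\alpha\qquad\text{for all $l$ and all }\eta\in\Theta_l .
\]
An {\em admissible family} consists of a policy in $\Pi(\alpha)$ for each small $\alpha$. Limits are taken as $\alpha\downarrow0$.

We assume that $\Theta_l$ does not meet the closure of $\Theta_{-l}$. This loses nothing. At a common point $\eta$, continuity would give $P_\eta(\tau\le n,\delta=l)\le\alpha$ for every $n$, so $\Pi(\alpha)$ would be empty for $\alpha<1/2$.

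For $\eta\in\Omega$, let $l(\eta)$ be the smallest index of a hypothesis set nearest to $\eta$. On $\Theta_l$ it equals $l$. An {\em allocation} is a vector $t\in[0,\infty)^K$. We write $|t|=\sum_it_i$ and $\one=(1,\ldots,1)$, and we compare vectors componentwise. Define
\[
F_l(t,\eta)=\inf_{\eta'\in\Theta_{-l}}\sum_it_iD(\eta_i\|\eta_i'),\qquad F(t,\eta)=F_{l(\eta)}(t,\eta).
\]
As a function of $t$, $F$ is nondecreasing, positively homogeneous, superadditive and upper semicontinuous. It is also lower semicontinuous, since $t^n\to t$ forces $t^n\ge(1-\epsilon)t$ eventually. The {\em sufficient} allocations form the closed convex set
\[
\cN(\eta)=\{t:F(t,\eta)\ge1\},\qquad\text{and we put}\qquad T^*(\eta)=\inf_{t\in\cN(\eta)}|t| .
\]
Thus $T^*(\eta)=1/D^*(\eta)$, where $D^*(\eta)=\max_{|t|=1}F(t,\eta)$. The minimisers are the {\em optimal} allocations, and they form the set $\cN^*(\eta)$. Appendix~\ref{app:regularity} shows that $T^*$ is finite and continuous on $\Theta$.

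\subsection{Examples}

In the following examples, the observations are Gaussian with unit variance and means $\eta_i\in\mathbb R$.
\begin{itemize}
\item {\em Best arm identification}: $\Theta_l=\{\eta:\eta_l>\eta_i\text{ for all }i\ne l\}$.
\item {\em Odd arm identification}: $K\ge3$, and $\Theta_l$ consists of the configurations with $\eta_l=\theta$ and $\eta_i=\theta'$ for all $i\ne l$, for some unknown $\theta\ne\theta'$.
\item {\em Threshold crossing}: $\Theta_1=\{\max_i\eta_i>0\}$ and $\Theta_2=\{\max_i\eta_i<0\}$. On $\Theta_1$ we have $F(t,\eta)=\frac12\sum_it_i(\eta_i^+)^2$. The optimal allocation jumps from one arm to another as the two largest means cross. No continuous selection exists, so the theorem of \cite{prabhu} does not cover this example. Our theorems do.
\end{itemize}

\subsection{Costs}

A switching cost is a matrix $g\ge0$ with zero diagonal. Its largest entry is $g_{\max}$. A {\em route} is a finite sequence $w=(w_1,\ldots,w_m)$ of arms, and its cost is $g(w)=\sum_{k<m}g(w_k,w_{k+1})$. A policy pays $W_g=g(a^\tau)$ for switching, and its total cost is $C=\tau+W_g$. We write $S$ for its number of switches.

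To treat several objectives together, fix $J$ {\em criteria}
\[
C_j=\omega_j\,\tau/L+W_{g_j},\qquad j=1,\ldots,J,
\]
where $\omega_j\ge0$, $\omega_1>0$, and each $g_j$ is a switching cost. One example is the pair $(\tau/L,\,W_g)$. Another is the single criterion $\tau/L+W_g$, which equals $C/L$ when the switching cost is $Lg$.

A {\em target} is a tuple $v$ of functions $v_j:\Theta\to[0,\infty)$. It is {\em achievable} if one admissible family satisfies
\[
\limsup_{\alpha\downarrow0}E_\eta[C_j]\le v_j(\eta)\qquad\text{for all $j$ and all }\eta\in\Theta.
\]
It is {\em regular} if all the sets $\{v_j<c\}$ are $\sigma$-compact. Upper and lower semicontinuous functions have this property.

\subsection{The noiseless problem}\label{sec:plans}

A {\em plan} $\sigma$ moves along a route. On arrival at $w_k$, it is told $\eta_{w_k}$. It then chooses a dwell time $u_k\ge0$, and either chooses $w_{k+1}$ or stops. All its choices, including $w_1$, are Borel functions of a random seed and of the parameters revealed so far. For every seed and every $\eta\in\Theta$, it must stop after finitely many visits, and its allocation $t_i=\sum_{k:w_k=i}u_k$ must lie in $\cN(\eta)$. Its costs are
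\[
H_j(\sigma,\eta)=E\big[\omega_j|t|+g_j(w)\big].
\]
For a tuple $\mu=(\mu_1,\ldots,\mu_J)$ of finite Borel measures with compact support in $\Theta$, put
\begin{equation}\label{eq:V}
V(\mu)=\inf_\sigma\sum_j\int H_j(\sigma,\eta)\,d\mu_j(\eta).
\end{equation}
This quantity involves neither observations nor $\alpha$.

Two simple facts will be used repeatedly. First, a plan can tell whether its current allocation is sufficient. Indeed, $F=\max_lF_l$ on $\Theta$, and $F_l(t,\eta)$ involves only those $\eta_i$ with $t_i>0$. Second, a plan can be {\em completed} from any state. It visits every arm with zero dwell time, and then visits every arm again with dwell time $T^*(\eta)$. The cost of completion is bounded on compact subsets of $\Theta$.

\subsection{Problem statement and a preview of the main results}

{\em Problem statement}: We want to find all achievable targets. We also want to know how quickly the optimal delay can be approached with a given number of switches. For a compact set $\Gamma\subset\Theta$, this is measured by
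\[
\cE_s(\Gamma)=\inf\Big\{\sup_{\eta\in\Gamma}\big(E_\eta[\tau]-LT^*(\eta)\big):\ \pi\in\Pi(\alpha),\ \sup_{\eta\in\Gamma}E_\eta[S]\le s\Big\}.
\]

{\em A preview of the main results}: A regular target is achievable exactly when $\sum_j\int v_j\,d\mu_j\ge V(\mu)$ for all $\mu$. The worst-case growth exponent of $\cE_s(\Gamma)$ is $\beta_r$ with $r=\lfloor s/(K-1)\rfloor$, where
\[
\beta_r=\frac1{2-2^{1-r}},\qquad\text{so that}\quad\beta_1=1,\quad\beta_2=\tfrac23,\quad\beta_3=\tfrac47,\quad\beta_r\downarrow\tfrac12 .
\]

\section{The Converse (Lower bounds on delay and switching)}\label{sec:converse}

We begin with a known bound. Let $\alpha\le1/2$, $\pi\in\Pi(\alpha)$, $\eta\in\Theta_l$ and $\eta'\in\Theta_{-l}$, and suppose that $E_\eta[\tau]<\infty$. The data processing inequality, in the form of \cite[Lem.~1]{kaufmann}, gives
\begin{equation}\label{eq:kcg}
\sum_iE_\eta[N_i^\tau]D(\eta_i\|\eta_i')\ge(1-2\alpha)\log\frac{1-\alpha}{\alpha}\ge L-1 .
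\end{equation}
Hence $E_\eta[\tau]\ge(L-1)T^*(\eta)$. We call an admissible family {\em efficient} if $E_\eta[\tau]/L\to T^*(\eta)$ for all $\eta\in\Theta$.

Inequality \eqref{eq:kcg} cannot force any switch, because a policy that picks one arm at random and stays there can have the right expected counts. We need the following statement about the counts themselves.

\begin{lemma}\label{lem:strong}
For every $\eta\in\Theta$, $B>0$ and $0<\epsilon<1$,
\[
\sup_{\pi\in\Pi(\alpha)}P_\eta\big(\tau\le BL,\ F(N^\tau,\eta)\le(1-\epsilon)L\big)\to0 .
\]
\end{lemma}

\begin{proposition}\label{prop:necessary}
If a regular target $v$ is achievable, then $\sum_j\int v_j\,d\mu_j\ge V(\mu)$ for every $\mu$.
\end{proposition}

\begin{IEEEproof}
See Appendix~\ref{app:converse} for both statements.
\end{IEEEproof}

For the excess delay, we use the following {\em planar problem}. Arm $i$ is Gaussian in $\mathbb R^2$, with identity covariance and mean $\eta_i$. For $j\le K$, the set $\Theta_j$ is the single point $\eta^j$ given by $\eta^j_j=(-1,-1)$ and $\eta^j_i=(1,-1)$ for $i\ne j$. The last hypothesis is $\Theta_{K+1}=(-\frac12,\frac12)^{2K}$. Put $\Gamma^*=[0,\frac14]^{2K}$.

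\begin{proposition}\label{prop:hard}
In the planar problem, take a sequence $\alpha\downarrow0$ and policies in $\Pi(\alpha)$. Put $\cE=\sup_{\eta\in\Gamma^*}(E_\eta[\tau]-LT^*(\eta))$.
\begin{itemize}
\item[(a)] We have $\liminf\cE/\sqrt L>0$.
\item[(b)] If $\cE=o(L^{\beta_r})$ for an integer $r\ge1$, then $\liminf\sup_{\eta\in\Gamma^*}E_\eta[S]\ge(r+1)(K-1)$.
\end{itemize}
\end{proposition}

\begin{IEEEproof}
See Appendix~\ref{app:hard}.
\end{IEEEproof}

\section{A Modified GLR Test with Few Sweeps}\label{sec:achieve}

\subsection{Modified GLR statistic}

As in \cite{vaidhiyan18,prabhu}, we use a generalised likelihood ratio (GLR) whose numerator is averaged over a prior. We take one positive continuous probability density $\phi$ on the whole of $\Omega$, and set
\[
Z_l(n)=\log\frac{\int_\Omega f(x^n|a^n,\tilde\eta)\phi(\tilde\eta)\,d\tilde\eta}{\sup_{\eta'\in\Theta_{-l}}f(x^n|a^n,\eta')} .
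\]
Let $\eta\in\Theta_l$. For every $m\ne l$, the quantity $e^{Z_m(n)}$ is at most the numerator divided by $f(x^n|a^n,\eta)$. This ratio is a nonnegative martingale with mean one. Ville's inequality therefore gives, for any sampling rule,
\begin{equation}\label{eq:ville}
P_\eta\big(Z_m(n)\ge z\text{ for some $n$ and some }m\ne l\big)\le e^{-z}.
\end{equation}

\subsection{Policy}

A {\em sweep} takes one block of consecutive samples from each arm. Odd sweeps use the order $1,\ldots,K$, and even sweeps use the reverse order. Each sweep thus costs $K-1$ switches.

The policy has three parameters. These are an integer $1\le r\le2\log L$, real numbers $1\le n_1\le\cdots\le n_r$ with sum $L$, and an integer $b\ge R$, where
\[
n_0=1,\qquad\gamma_k=n_k^{-1/2},\qquad R=\sum_{k=1}^rn_k\gamma_{k-1}\ \ge\ \sqrt L .
\]
Roughly, sweep $k$ is meant to add $n_k$ to the statistic, and a reserve of $b$ samples per arm covers the estimation errors.

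\vspace{3mm}\hrule\vspace{2mm}
\noindent{\bf Policy $\pi_{SW}(n_1,\ldots,n_r;b)$}
\vspace{2mm}\hrule\vspace{2mm}
\noindent Set $t^1=\one$. For $k=1,\ldots,r$:
\begin{itemize}
\item In sweep $k$, take $m_i^k=\lceil n_kt_i^k+L^{1/4}\rceil$ {\em planned} samples of arm $i$. Let $\hat\kappa_i^k$ be the average of $\mathbf T_i$ over them. If $k=r$, add $b$ {\em reserve} samples to each block.
\item If $k<r$, and $\hat\kappa^k$ is the expectation parameter of some $\hat\eta^k\in\Omega$ with $T^*(\hat\eta^k)\le L$, set
\begin{equation}\label{eq:barrier}
t^{k+1}=\argmin_{t\in\cN(\hat\eta^k)}\Big\{|t|-\gamma_k\sum_i\log t_i\Big\}.
\end{equation}
Otherwise set $t^{k+1}=\one$.
\end{itemize}
For $j=0,1,\ldots$, at the end of sweep $r+j$:
\begin{itemize}
\item If $\max_lZ_l(n)\ge L$, stop and declare a maximiser.
\item Otherwise make another sweep, with $2^jb$ reserve samples of each arm.
\end{itemize}
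\hrule\vspace{3mm}

The objective in \eqref{eq:barrier} is strictly convex and coercive, and $\cN(\hat\eta^k)$ contains positive vectors. So the minimiser exists and is unique. It is Borel in $\hat\eta^k$ by standard measurable selection.

\begin{proposition}[Admissibility and cost]\label{prop:sweep}
The policy $\pi_{SW}$ belongs to $\Pi(\alpha)$. For each compact $\Gamma\subset\Theta$ and each $p\ge2$, there are constants $c$ and $L_0$ such that
\[
E_\eta[\tau]\le LT^*(\eta)+cb,\qquad E_\eta[S]\le(K-1)\big(r+c(R/b)^p\big)
\]
for all $L\ge L_0$, all $\eta\in\Gamma$ and all choices of the parameters.
\end{proposition}

\begin{IEEEproof}
The barrier gives many samples to every arm that a nearly optimal allocation uses heavily. The estimates are then accurate wherever accuracy matters for the next sweep. See Appendix~\ref{app:sweep}.
\end{IEEEproof}

To reach other targets we imitate a plan, and we run $\pi_{SW}$ if the imitation fails.

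\begin{proposition}[Imitation of plans]\label{prop:imitate}
Let $\mu$ be supported on a compact set $\Gamma\subset\Theta$, and let $\epsilon>0$. There are an admissible family and continuous functions $\psi_j$ on $\Gamma$ such that
\[
\limsup_{\alpha\downarrow0}\ \sup_{\eta\in\Gamma}\big(E_\eta[C_j]-\psi_j(\eta)\big)\le0\ \text{ for all }j,\qquad\sum_j\int\psi_j\,d\mu_j\le V(\mu)+\epsilon .
\]
\end{proposition}

\begin{IEEEproof}
See Appendix~\ref{app:imitate}.
\end{IEEEproof}

\subsection{Main Results}

\begin{theorem}[The achievable targets]\label{thm:region}
A regular target $v$ is achievable if and only if
\begin{equation}\label{eq:region}
\sum_{j=1}^J\int v_j\,d\mu_j\ \ge\ V(\mu)
\end{equation}
for every tuple $\mu$ of finite Borel measures with compact support in $\Theta$. An arbitrary target is achievable if and only if it is bounded below by a regular target that satisfies \eqref{eq:region}.
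\end{theorem}

In particular, a regular target is achievable whenever it bounds the costs of some plan at every configuration, however discontinuous that plan may be.

\begin{IEEEproof}
Necessity is Proposition~\ref{prop:necessary}. For sufficiency, regularity lets us list triples $(j_k,z_k,\Gamma_k)$, $k\ge1$, with $z_k$ rational and $\Gamma_k$ nonempty and compact, such that
\[
\{v_j<z\}=\bigcup\{\Gamma_k:j_k=j,\ z_k=z\}\qquad\text{for all $j$ and all rational }z .
\]

Fix $m$. Let $X$ be the disjoint union of $\Gamma_1,\ldots,\Gamma_m$, and let $z$ be the function on $X$ that equals $z_k$ on the $k$th piece. Let $\mathcal U$ be the set of continuous functions $\psi$ on $X$ for which some admissible family satisfies
\[
\limsup_{\alpha\downarrow0}\ \sup_{(k,\eta)\in X}\big(E_\eta[C_{j_k}]-\psi(k,\eta)\big)\le0 .
\]
This set is nonempty by Proposition~\ref{prop:imitate}. It is convex because policies can be mixed by an initial coin toss.

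We claim that $\mathcal U$ meets the open convex set $\{\psi:\psi<z+1/m\text{ on }X\}$. If it does not, the Hahn--Banach and Riesz theorems give a nonzero signed measure $\nu$ that separates the two sets. The second set is closed downwards, so $\nu$ is positive, and we normalise it to mass one. Then
\[
\int\psi\,d\nu\ge\int z\,d\nu+\frac1m\qquad\text{for all }\psi\in\mathcal U .
\]
Let $\mu_j$ be the sum of the restrictions of $\nu$ to the pieces with $j_k=j$. By \eqref{eq:region},
\[
\int z\,d\nu\ge\sum_j\int v_j\,d\mu_j\ge V(\mu).
\]
But Proposition~\ref{prop:imitate}, with $\Gamma=\Gamma_1\cup\cdots\cup\Gamma_m$, gives a member $\psi(k,\eta)=\psi_{j_k}(\eta)$ of $\mathcal U$ with $\int\psi\,d\nu\le V(\mu)+1/(2m)$. This contradiction proves the claim.

Thus, for each $m$, there are an admissible family and a number $L_m$ such that
\[
E_\eta[C_{j_k}]\le z_k+2/m\qquad\text{for }L\ge L_m,\ k\le m,\ \eta\in\Gamma_k .
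\]
Take $L_m\uparrow\infty$, and use the $m$th family when $L_m\le L<L_{m+1}$. The resulting family has $\limsup E_\eta[C_j]\le z$ for every rational $z>v_j(\eta)$. So it achieves $v$.

For the last assertion, take a family that achieves a given target. It suffices to show that the functions $\bar v_j(\eta)=\limsup E_\eta[C_j]$ form a regular target. The expected cost of the first $\min(n,\tau)$ samples is continuous in $\eta$. Hence $E_\eta[C_j]$ is lower semicontinuous in $\eta$. The set
\[
\{\bar v_j<c\}=\bigcup_n\bigcap_{\alpha\le1/n}\big\{\eta:E_\eta[C_j]\le c-1/n\big\}
\]
is then a countable union of closed subsets of $\Theta$, and so it is $\sigma$-compact.
\end{IEEEproof}

\begin{theorem}[The excess delay]\label{thm:remainder}
Parts (a)--(c) hold for every problem. The bounds in (a) and (b) are uniform on compact subsets of $\Theta$.
\begin{itemize}
\item[(a)] Let $r\ge2$ be an integer, and let $h(L)\to\infty$ arbitrarily slowly. One admissible family satisfies
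\[
E_\eta[\tau]\le\frac{L}{D^*(\eta)}+O\big(h(L)L^{\beta_r}\big),\qquad E_\eta[S]\le r(K-1)+o(1).
\]
\item[(b)] One admissible family satisfies, for all switching costs $g$,
\[
E_\eta[C]\le\frac{L}{D^*(\eta)}+O\big(\sqrt L+g_{\max}\log L\big).
\]
\item[(c)] Let $\Gamma\subset\Theta$ be compact, $s>K-1$ and $r=\lfloor s/(K-1)\rfloor$. If $s$ is not a multiple of $K-1$, then $\cE_s(\Gamma)=O(L^{\beta_r})$. If it is, then $\cE_s(\Gamma)\le L^{\beta_r+o(1)}$.
\item[(d)] In the planar problem, $\liminf\cE_s(\Gamma^*)/L^{\beta_r}>0$ for all $s$ and $r$ as in (c). Moreover, the term $\sqrt L$ in (b) cannot be replaced by $o(\sqrt L)$.
\end{itemize}
\end{theorem}

\begin{IEEEproof}
For fixed $r$, put $a=L^{\beta_r}$ and $n_k=\lambda a^{2-2^{1-k}}$, where $\lambda\in[1/r,1]$ makes the sum equal to $L$. Then $R=\lambda a+(r-1)\sqrt\lambda\,a\le ra$. Proposition~\ref{prop:sweep} with $b=\lceil h(L)R\rceil$ gives (a).

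For (b), take $r=\lfloor\log_2L\rfloor$, $n_k=2^{k-1}L/(2^r-1)$ and $b=\lceil R\rceil$. Then $1\le n_1\le4$ and $R=O(\sqrt L)$.

For (c), use the same $n_k$ as in (a). If $s>r(K-1)$, take $b=\lceil hR\rceil$ with a large constant $h$. If $s=r(K-1)$, then $r\ge2$, and we mix two policies. With probability $1/L$, use the policy just constructed for the budget $\frac32(K-1)$, whose expected delay is $O(L)$. Otherwise take $b=\lceil L^\epsilon R\rceil$ with $0<\epsilon<1$, and apply Proposition~\ref{prop:sweep} with $p=2/\epsilon$. The excess delay is $O(L^{\beta_r+\epsilon})$, and for large $L$,
\[
E_\eta[S]\le(K-1)\Big(r+\frac c{L^2}-\frac1{2L}\Big)\le s .
\]

Part (d) follows from Proposition~\ref{prop:hard}, since $s<(r+1)(K-1)$.
\end{IEEEproof}

Theorem~\ref{thm:region} is exact for each problem. The optimality in Theorem~\ref{thm:remainder}(d) is in the worst case over problems and over a compact set of configurations. A particular problem may allow a smaller excess delay. Note also that our sampling rules depend on $\alpha$, unlike that of \cite{prabhu}.

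We can now describe the total cost as the switching cost grows.

\begin{corollary}\label{cor:size}
\begin{itemize}
\item[(a)] If $g_{\max}=o(L)$, then one admissible family, independent of $g$, has $E_\eta[C]/L\to1/D^*(\eta)$ for all $\eta\in\Theta$.
\item[(b)] Suppose that each switch costs $L^\beta$, with $\beta_r<\beta<\beta_{r-1}$. Then one admissible family has, uniformly on compact sets,
\[
E_\eta[C]\le L/D^*(\eta)+\big(r(K-1)+o(1)\big)L^\beta .
\]
In the planar problem, the constant $r(K-1)$ cannot be lowered.
\item[(c)] Suppose that the switching cost is $Lg$, with $g$ fixed. Then
\[
\lim_{\alpha\downarrow0}\inf_{\pi\in\Pi(\alpha)}\frac{E_\eta[C]}L=\inf\big\{|t|+g(w):t\in\cN(\eta),\ w\text{ visits every $i$ with }t_i>0\big\}.
\]
\end{itemize}
\end{corollary}

\begin{IEEEproof}
Part (a) and the upper bound in (b) follow from \eqref{eq:kcg} and Theorem~\ref{thm:remainder}(a) with $h(L)=\log L$. For the lower bound in (b), an excess total cost of $O(L^\beta)$ implies an excess delay of $o(L^{\beta_{r-1}})$. Proposition~\ref{prop:hard}(b) then forces $r(K-1)-o(1)$ expected switches at some configuration in $\Gamma^*$, and \eqref{eq:kcg} bounds the delay there.

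In (c), let $v_0$ be the right-hand side. By Lemma~\ref{lem:strong} with $B=v_0$, we have $C/L\ge(1-\epsilon)v_0$ with probability tending to one. Conversely, take a feasible pair $(t,w)$. Consider the plan that follows $w$, spends $t$, and is completed if $t$ is not sufficient. Its cost is $|t|+g(w)$ at $\eta$, and at most $|t|+g(w)+KT^*(\eta')+2Kg_{\max}$ at any $\eta'\ne\eta$. This bound is lower semicontinuous, so Theorem~\ref{thm:region} applies.
\end{IEEEproof}

The limit in (c) exceeds $1/D^*(\eta)$ whenever all switches have positive cost and every optimal allocation uses at least two arms. So the range $o(L)$ in (a) cannot be enlarged in general.

\section{The Least Switching Cost of an Efficient Test}\label{sec:explicit}

An efficient test can leave an arm for good only if the time spent there is justified whatever the unvisited arms turn out to be. We show that this is the only constraint.

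For a route $w=(w_1,\ldots,w_m)$, let $\cS_k=\{w_1,\ldots,w_k\}$ be the set of arms seen by step $k$. Let $\cR_k=\cS_k\setminus\{w_{k+1},\ldots,w_m\}$ be the set of arms {\em retired} by then. Call $w$ {\em safe} at $\eta$ if some $t\in\cN^*(\eta)$ vanishes outside $\cS_m$ and has the following property. For each $k$, and each $\eta'\in\Theta$ that agrees with $\eta$ on $\cS_k$,
\begin{equation}\label{eq:safe}
\text{some }t'\in\cN^*(\eta')\text{ satisfies }t_i\le t'_i\text{ for all }i\in\cR_k .
\end{equation}
For example, the route of two sweeps is always safe.

\begin{theorem}\label{thm:least}
For every problem, every switching cost $g$ and every $\eta\in\Theta$,
\[
\min_{\text{\rm efficient families}}\ \liminf_{\alpha\downarrow0}E_\eta[W_g]=\min\{g(w):w\text{ is safe at }\eta\}.
\]
\end{theorem}

\begin{corollary}[Best arm]\label{cor:best}
Let $g$ be symmetric, and let $P_g$ be the least cost of a route that visits all the arms. Every problem has an efficient family with $\limsup E_\eta[W_g]\le2P_g$ for all $\eta$. In Gaussian best arm identification, every efficient family has $\liminf E_\eta[W_g]\ge2P_g$ for all $\eta$. In particular, that problem requires exactly $2K-2$ expected switches in the limit.
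\end{corollary}

\begin{corollary}[Odd arm]\label{cor:odd}
In Gaussian odd arm identification,
\[
\min_{\text{\rm efficient families}}\ \sup_{\eta\in\Theta}\ \limsup_{\alpha\downarrow0}E_\eta[S]=\frac{3(K-1)}2+\frac2K .
\]
\end{corollary}

\begin{IEEEproof}
See Appendix~\ref{app:explicit} for all three statements.
\end{IEEEproof}

\appendices

\section{Regularity lemmas}\label{app:regularity}

Fix a compact set $\Gamma\subset\Theta$. Constants may depend on $\Gamma$. For two configurations $\eta$ and $\tilde\eta$, write $e_i=\|\tilde\kappa_i-\kappa_i\|$.

\begin{lemma}\label{lem:regular}
There are positive constants $\epsilon_0,c_0,c_1$ and a compact set $\Gamma^+\subset\Omega$ with the following properties. If $\eta\in\Gamma$ and $\max_i\|\tilde\kappa_i-\kappa_i\|\le\epsilon_0$, then $\tilde\kappa$ is the expectation parameter of some $\tilde\eta\in\Gamma^+$, and $l(\tilde\eta)=l(\eta)$. Moreover, for all $\eta,\tilde\eta\in\Gamma^+$ and $\eta'\in\Omega$,
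\begin{align}
F(\one,\eta)&\ge c_0,\label{eq:c0}\\
\|\eta_i-\eta_i'\|&\le c_1\big(1+D(\eta_i\|\eta_i')\big),\label{eq:growth}\\
D(\tilde\eta_i\|\eta_i')&\ge(1-c_1e_i)D(\eta_i\|\eta_i')-c_1e_i .\label{eq:stable}
\end{align}
\end{lemma}

\begin{IEEEproof}
By our assumption on closures, each set $\Gamma\cap\Theta_l$ is compact and lies at a positive distance from $\Theta_{-l}$. Let $\Gamma^+$ be the closed $\epsilon_0$-neighbourhood of $\Gamma$ in the expectation parameters. For small $\epsilon_0$ the first assertion holds, and the distance from $\eta$ to $\Theta_{-l(\eta)}$ is bounded away from zero on $\Gamma^+$.

Choose $\rho>0$ so that the closed $\rho$-neighbourhood of $\Gamma^+$ lies in $\Omega$. On that neighbourhood, the Hessians of the $\mathcal A_i$ are at least $2\lambda I$ for some $\lambda>0$. Put $u=\|\eta_i'-\eta_i\|$. For $u\le\rho$, Taylor's formula gives $D(\eta_i\|\eta_i')\ge\lambda u^2$. For $u>\rho$, convexity then gives $D(\eta_i\|\eta_i')\ge\lambda\rho u$. These bounds imply \eqref{eq:c0} and \eqref{eq:growth}. Finally, \eqref{eq:three} and \eqref{eq:growth} give \eqref{eq:stable}.
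\end{IEEEproof}

By \eqref{eq:c0}, $T^*\le K/c_0$ on $\Gamma^+$. The next lemma shows that the estimation error of an arm matters only in proportion to its use. It also implies that $T^*$ is continuous on $\Theta$.

\begin{lemma}\label{lem:transfer}
For each $B>0$, there are $\epsilon_1\in(0,\epsilon_0]$ and $c_2$ with the following property. Let $\eta\in\Gamma$ and $\max_ie_i\le\epsilon_1$. If one of the sets $\cN(\eta)$ and $\cN(\tilde\eta)$ contains a vector $t$ with $|t|\le B$, then the other contains a vector $t'\ge t$ with
\[
|t'|-|t|\le c_2\sum_it_ie_i\le1 .
\]
\end{lemma}

\begin{IEEEproof}
Let $t\in\cN(\eta)$; the other case is the same. Put
\[
x=\sum_i\frac{c_1e_it_i}{1-c_1e_i},\qquad t_i'=\frac{t_i}{(1-c_1e_i)(1-x)} .
\]
For small $\epsilon_1$, we have $c_1e_i\le\frac12$ and $x\le2c_1\sum_it_ie_i\le\frac12$. By \eqref{eq:stable}, $F(t',\tilde\eta)\ge(F(t,\eta)-x)/(1-x)\ge1$. Also, $t_i\le t_i'\le t_i(1+2c_1e_i+4x)$. Take $c_2=c_1(2+8B)$, and decrease $\epsilon_1$ until $c_2B\epsilon_1\le1$.
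\end{IEEEproof}

\begin{lemma}\label{lem:stat}
There is a constant $c_3$ with the following property. Let $\eta\in\Gamma\cap\Theta_l$, and let $t$ be an allocation with $t_i\le N_i^n-c_1\|Q_i^n\|$ for all $i$. Then
\[
Z_l(n)\ge F(t,\eta)-c_3\Big(\sum_i\|Q_i^n\|+\log(n+1)\Big).
\]
\end{lemma}

\begin{IEEEproof}
Let $\eta'\in\Theta_{-l}$. By \eqref{eq:growth}, the expression \eqref{eq:llr} is at least $F(t,\eta)-c_1\sum_i\|Q_i^n\|$. This handles the denominator of $Z_l(n)$. In the numerator, restrict the integral to the ball $\|\tilde\eta-\eta\|\le\rho/n$. The logarithm of its prior mass is at least $-O(\log(n+1))$. On this ball, \eqref{eq:llr} gives
\[
\log f(x^n|a^n,\tilde\eta)\ge\log f(x^n|a^n,\eta)-O(1)-\rho\sum_i\|Q_i^n\| .
\]
Adding the bounds proves the lemma.
\end{IEEEproof}

\section{Proofs of Lemma~\ref{lem:strong} and Proposition~\ref{prop:necessary}}\label{app:converse}

\subsection{Proof of Lemma~\ref{lem:strong}}

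Let $\eta\in\Theta_l$ and $\eta'\in\Theta_{-l}$, and let $\Lambda(\eta')$ be the value of \eqref{eq:llr} at time $\tau$. A change of measure on the event $\{\delta=l\}$ gives
\begin{equation}\label{eq:change}
P_\eta\big(\tau<\infty,\ \Lambda(\eta')\le L-y\big)\le\alpha+e^{-y}.
\end{equation}

The set $\{t:|t|\le B,\ F(t,\eta)\le1-\epsilon\}$ is compact. It is therefore covered by finitely many of the open sets $\{t:\sum_it_iD(\eta_i\|\eta_i')<1-\epsilon/2\}$, with $\eta'\in\Theta_{-l}$. For each of these $\eta'$, Doob's inequality shows that the martingale part of \eqref{eq:llr} stays below $\epsilon L/4$ up to time $BL$, except with probability $O(1/L)$. Outside these exceptions, the event in the lemma implies $\Lambda(\eta')\le L-\epsilon L/4$ for one of the finitely many $\eta'$. Now apply \eqref{eq:change}. \hfill\IEEEQED

\subsection{Proof of Proposition~\ref{prop:necessary}}

Take a family that achieves $v$. Let $\mu$ be supported on a compact set $\Gamma$, and let $B_0$ bound the cost of completion on $\Gamma$ for all the criteria. Fix $B>0$ and $0<\epsilon<1$.

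Define a plan $\sigma_\alpha$ that simulates the policy with tolerance $\alpha$. The plan generates the observations from its seed, which it can do because it knows the parameter of the current arm. It dwells for $1/((1-\epsilon)L)$ per simulated sample. It abandons the simulation just before any criterion would exceed $B$. When the simulation ends or is abandoned, the plan stops if its allocation is sufficient, and is completed otherwise.

The costs of $\sigma_\alpha$ on $\Gamma$ are at most $B/(1-\epsilon)+B_0$. By Markov's inequality, the probability of abandoning is at most $\sum_kE_\eta[C_k]/B$. A simulation that is not abandoned has $\tau\le BL/\omega_1$. By Lemma~\ref{lem:strong}, the probability that the simulation ends in this way and still needs completion tends to zero. Hence, for $\eta\in\Gamma$,
\[
\limsup_{\alpha\downarrow0}H_j(\sigma_\alpha,\eta)\le\frac{v_j(\eta)}{1-\epsilon}+B_0\min\Big\{1,\frac1B\sum_kv_k(\eta)\Big\}.
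\]
Integrate against $\mu_j$ and sum over $j$. By the reverse Fatou lemma, applied along a sequence of tolerances, the result is at least $V(\mu)$. Let $B\to\infty$, using dominated convergence, and then let $\epsilon\downarrow0$. \hfill\IEEEQED

\section{Proof of Proposition~\ref{prop:hard}}\label{app:hard}

We use the configurations $\eta_i=(x,y_i)$ in $\Gamma^*$ whose first coordinates are all equal. For these,
\begin{equation}\label{eq:Fhard}
F(t,\eta)=\frac12\sum_it_i\big[(1+y_i)^2+(1-x)^2\big]+2x\min_jt_j,\qquad D^*(\eta)\le\frac{25}{16}.
\end{equation}
Define the lost information
\[
Y_\eta=D^*(\eta)\tau-F(N^\tau,\eta)\ge0 .
\]
Part (a) will be proved by contradiction. So in both parts we may assume that $\cE\le L$, and hence that $E_\eta[\tau]=O(L)$ on $\Gamma^*$.

\subsection{Two estimates}

Apply \eqref{eq:change} with $y=\sqrt L$ to each of $\eta^1,\ldots,\eta^K$. The martingale part of \eqref{eq:llr} at time $\tau$ has second moment $O(E_\eta[\tau])=O(L)$. It follows that $E_\eta[(L-F(N^\tau,\eta))^+]=O(\sqrt L)$. Since $F(N^\tau,\eta)\le\frac{25}{16}\tau$, we obtain, uniformly in $\eta$,
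\begin{equation}\label{eq:lost}
E_\eta[Y_\eta]\le2\cE^++O(\sqrt L),\qquad P_\eta(\tau\le L/2)\to0 .
\end{equation}
When $x=0$, we have $F(t,\eta)=\sum_it_iD(\eta_i\|\eta_i^1)$. In that case \eqref{eq:kcg} gives the better bound
\begin{equation}\label{eq:lost0}
E_\eta[Y_\eta]\le2\cE^++1 .
\end{equation}

Next, let $\eta^0$ be the configuration with a given $x$ and with all $y_i=0$. Fix an arm $i$ and a number $\Delta\in[4x,\frac14]$ with $\Delta>0$. Obtain $\tilde\eta$ from $\eta^0$ by setting $y_i=\Delta$. Sampling arm $i$ alone gives a lower bound on $D^*(\tilde\eta)$. Since $\min_jN_j^\tau\le\tau-N_i^\tau$, formula \eqref{eq:Fhard} yields
\[
Y_{\tilde\eta}\ge(\Delta-2x)(\tau-N_i^\tau)\ge\tfrac12\Delta(\tau-N_i^\tau).
\]
Let $m\ge2m'$ be integers with $m'\Delta^2\le1$, and consider the event $\mathcal B=\{\tau\ge m,\ N_i^m\le m'\}$. On $\mathcal B$ we have $Y_{\tilde\eta}\ge\Delta m/4$. The event $\mathcal B$ depends on arm $i$ only through its first $m'$ observations. Under $\tilde\eta$, the likelihood ratio of $\eta^0$ to $\tilde\eta$ for these observations has second moment $e^{m'\Delta^2}\le e$. The Cauchy--Schwarz inequality gives
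\begin{equation}\label{eq:window}
P_{\eta^0}(\tau\ge m,\ N_i^m\le m')^2\le e\,P_{\tilde\eta}(\mathcal B)\le\frac{4e}{\Delta m}E_{\tilde\eta}[Y_{\tilde\eta}].
\end{equation}

\subsection{Proof of (a)}

Suppose that $\cE^+=o(\sqrt L)$ along a subsequence. Take $x=0$, $\Delta=L^{-1/2}$, $m'=\lfloor L/4\rfloor$ and $m=2m'$. By \eqref{eq:lost}--\eqref{eq:window}, with $P_{\eta^0}$-probability tending to one, $\tau\ge m$ and $N_i^m>m/2$ for every $i$. This is impossible because $K\ge2$.

\subsection{Proof of (b)}

Put $a=L^{\beta_r}$ and $m_0=0$. For $1\le k\le r$, put
\[
m_k=\Big\lfloor\frac{a^{2-2^{1-k}}}{4K}\Big\rfloor,\qquad\Delta_k=\frac14a^{-(1-2^{1-k})},\qquad\text{and take }x=\frac{\Delta_r}4 .
\]
Then $m_{k-1}\Delta_k^2\le1$, $m_k\Delta_k\sim a/(16K)$, $m_r\le L/(4K)$ and $xL=a/16$. Also $m_k\ge2m_{k-1}$ for large $L$.

Since $\beta_r>1/2$, \eqref{eq:lost} gives $E_\eta[Y_\eta]=o(a)$ uniformly. By \eqref{eq:lost} and \eqref{eq:window}, with $P_{\eta^0}$-probability tending to one, $\tau>L/2$ and $N_i^{m_k}>m_{k-1}$ for all $i$ and $k$. On this event, every arm is sampled in each window $(m_{k-1},m_k]$.

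One more window is needed because the optimal allocation at $\eta^0$ is uniform. By \eqref{eq:Fhard},
\[
Y_{\eta^0}=2x\big(\tau/K-\min_jN_j^\tau\big).
\]
If $\tau>L/2$ and $\min_jN_j^\tau\le m_r$, this is at least $a/(32K)$. So that event has vanishing probability, and every arm is sampled in $(m_r,\tau]$ as well. Each of the $r+1$ windows contains at least $K-1$ switches. Hence $E_{\eta^0}[S]\ge(r+1)(K-1)-o(1)$. \hfill\IEEEQED

\section{Proof of Proposition~\ref{prop:sweep}}\label{app:sweep}

\subsection{Admissibility}

Fix $L$ and $\eta\in\Theta_l$, and let the sweeps run for ever. After sweep $r+j$, each arm has $q=2^jb$ reserve samples. By the strong law, $Q_i^n=o(q)$ almost surely. Lemma~\ref{lem:stat} with $t=(q/2)\one$ then shows that $Z_l(n)\to\infty$ along the ends of the sweeps. So the policy stops almost surely, and \eqref{eq:ville} bounds its error probability by $\alpha$.

\subsection{The planned samples}

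Now let $\eta\in\Gamma\cap\Theta_l$, and write $T^*=T^*(\eta)$. All estimates below are uniform in $\eta$ and in the parameters of the policy, for large $L$.

The first-order condition for \eqref{eq:barrier} reads
\begin{equation}\label{eq:foc}
|t^{k+1}|+\gamma_k\sum_i\frac{t_i}{t_i^{k+1}}\le|t|+K\gamma_k\qquad\text{for all }t\in\cN(\hat\eta^k).
\end{equation}
In particular, $|t^{k+1}|\le T^*(\hat\eta^k)+K$. So $|t^k|\le L+K$ in all cases, and there are never more than $O(L^2)$ planned samples.

Put $B=K/c_0+K+1$, and take $\epsilon_1$ and $c_2$ from Lemma~\ref{lem:transfer}. Let $e_i^k=\|\hat\kappa_i^k-\kappa_i\|$, and let $\cG$ be the event that $e_i^k\le\epsilon_1$ for all $i$ and $k$. Since $m_i^k\ge L^{1/4}$, \eqref{eq:moments} shows that $P_\eta(\cG^c)$ vanishes faster than any power of $1/L$. On $\cG$, rule \eqref{eq:barrier} is used for every $k<r$, and $|t^{k+1}|\le B-1$.

Define
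\[
U_k(t)=c_2\sum_it_ie_i^k,\qquad\xi_k=c_2\max_i\sqrt{n_kt_i^k}\;e_i^k ,
\]
so that
\begin{equation}\label{eq:U}
U_k(t)\le\gamma_k\xi_k\sum_i\frac{t_i}{\sqrt{t_i^k}} .
\end{equation}
Define also
\[
\zeta_1=B\xi_1,\qquad\zeta_{k+1}=\tfrac12\zeta_k+\tfrac14K+2B\xi_{k+1}^2 .
\]
We have $m_i^k\ge n_kt_i^k$. Applying \eqref{eq:moments} conditionally on the earlier sweeps shows that each moment of $\xi_k$ is bounded uniformly in $k$. By Minkowski's inequality, $\|\zeta_k\|_p=O(1)$ uniformly in $k$, where $\|\cdot\|_p$ is the $p$th moment norm.

\begin{lemma}\label{lem:induction}
On $\cG$, the following hold for $1\le k<r$.
\begin{itemize}
\item[(i)] For all $t\in\cN(\eta)$ with $|t|\le B$, we have $U_k(t)\le\frac12(|t|-T^*)+\gamma_k\zeta_k$.
\item[(ii)] We have $|t^{k+1}|\le T^*+(K+\zeta_k)\gamma_k$.
\item[(iii)] Some $s\in\cN(\eta)$ satisfies $s\ge t^{k+1}$ and $|s|-|t^{k+1}|\le(K+3\zeta_k)\gamma_k$.
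\end{itemize}
\end{lemma}

\begin{IEEEproof}
For $k=1$, (i) follows from \eqref{eq:U}. Assume (i) for some $k$.

Apply Lemma~\ref{lem:transfer} to an optimal allocation for $\eta$. By (i), this gives a member of $\cN(\hat\eta^k)$ with sum at most $T^*+\gamma_k\zeta_k$. Substituting it in \eqref{eq:foc} proves (ii).

Next apply Lemma~\ref{lem:transfer} to $t^{k+1}\in\cN(\hat\eta^k)$. We get $s\in\cN(\eta)$ with $s\ge t^{k+1}$ and $|s|\le B$. Put $d=|s|-|t^{k+1}|$. By (i) and (ii),
\[
d\le U_k(t^{k+1})\le U_k(s)\le\tfrac12d+\tfrac12(K+\zeta_k)\gamma_k+\gamma_k\zeta_k .
\]
This proves (iii). Since $|s|\ge T^*$, it also gives $|t^{k+1}|\ge T^*-(K+3\zeta_k)\gamma_k$.

It remains to prove (i) for $k+1$. Let $t\in\cN(\eta)$ with $|t|\le B$, and put $x=|t|-T^*\ge0$. Lemma~\ref{lem:transfer} and (i) give $t'\in\cN(\hat\eta^k)$ with $t'\ge t$ and $|t'|\le T^*+\frac32x+\gamma_k\zeta_k$. By \eqref{eq:foc},
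\[
\gamma_k\sum_i\frac{t_i}{t_i^{k+1}}\le|t'|-|t^{k+1}|+K\gamma_k\le\tfrac32x+(2K+4\zeta_k)\gamma_k .
\]
Now use \eqref{eq:U}, the inequality $\xi/\sqrt y\le1/(8y)+2\xi^2$, and $\gamma_{k+1}\le\gamma_k$. We obtain
\[
U_{k+1}(t)\le\gamma_{k+1}\Big(\frac18\sum_i\frac{t_i}{t_i^{k+1}}+2B\xi_{k+1}^2\Big)\le\frac3{16}x+\gamma_{k+1}\zeta_{k+1},
\]
which completes the induction.
\end{IEEEproof}

Let $m=\sum_{k\le r}m^k$ be the vector of planned counts. By (ii), the bound on $P_\eta(\cG^c)$, and $rL^{1/4}=O(\sqrt L)$,
\begin{equation}\label{eq:planned}
E_\eta|m|\le LT^*+O(R).
\end{equation}
Define
\[
X=\frac{n_1}{c_0}+\sum_{k=2}^rn_k(K+3\zeta_{k-1})\gamma_{k-1}\ \text{ on }\cG,\qquad X=\frac L{c_0}\ \text{ on }\cG^c .
\]
Then $\|X\|_p=O(R)$. By (iii), \eqref{eq:c0} and the superadditivity of $F$,
\begin{equation}\label{eq:deficit}
F(m+X\one,\eta)\ge\sum_kn_k=L .
\end{equation}

\subsection{The reserve}

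Consider the end of sweep $r+j$ when the sweeps run for ever. There $N^n=m+q\one$, with $q=2^jb\ge\sqrt L$. Put $Q=\sum_i\|Q_i^n\|$. Suppose that $X\le q/4$ and $Q\le\epsilon q$, where $\epsilon=\min\{1/(4c_1),\,c_0/(4c_3)\}$. Apply Lemma~\ref{lem:stat} with $t=m+(X+q/2)\one$. Together with \eqref{eq:deficit}, it gives
\[
Z_l(n)\ge L+c_0q/4-c_3\log(n+1).
\]
Since $n=O(L^2+q)=O(q^4)$, this is at least $L$ for large $L$. So the policy has stopped by then.

We now bound the probability that the supposition fails. By \eqref{eq:moments}, the planned samples of sweep $k$ contribute to $Q$ a term with $p$th moment norm $O(\sqrt{n_k}+L^{1/8})$. These norms sum to $O(R)$, because $\sqrt{n_k}\le n_k\gamma_{k-1}$. The reserve contributes more than $\epsilon q/2$ with probability $O(e^{-cq})$. By Markov's inequality,
\[
P_\eta(\text{sweep $r+j+1$ takes place})=O\big((R/q)^p\big)=O\big(2^{-jp}(R/b)^p\big).
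\]
That sweep uses $K-1$ switches and $K2^jb$ samples. Summing over $j\ge0$ gives the bound on $E_\eta[S]$. Together with \eqref{eq:planned} and $b\ge R$, it also gives the bound on $E_\eta[\tau]$. \hfill\IEEEQED

\section{Proof of Proposition~\ref{prop:imitate}}\label{app:imitate}

\subsection{Reduction to a bounded continuous plan}

Take a plan whose objective in \eqref{eq:V} is less than $V(\mu)+\epsilon/2$. By fixing a suitable seed, we may assume that it is deterministic. Interrupt and complete it just before its number of visits or its total dwell time would exceed a given level. This adds a bounded cost, on a subset of $\Gamma$ that decreases to the empty set as the level grows. We therefore have a deterministic plan $\sigma$, with objective less than $V(\mu)+\epsilon/2$, whose number of visits and total dwell time on $\Gamma$ are at most some $B$. Write $w(\eta)$, $u(\eta)$ and $t(\eta)$ for its route, dwell times and allocation.

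Fix $0<\epsilon'<1$. By Lusin's theorem, there is a compact set $\Gamma_0\subset\Gamma$ with $\sum_j\mu_j(\Gamma\setminus\Gamma_0)\le\epsilon'$ on which $w$ is locally constant and $u$ is continuous.

There is then a $\rho>0$ with the following property. Suppose that $\eta,\eta'\in\Gamma_0$ have routes with the same first $k$ visits, and that $\|\kappa_i-\kappa_i'\|\le\rho$ on the arms of these visits. Then
\begin{equation}\label{eq:agree}
|u_k(\eta)-u_k(\eta')|\le\epsilon',\ \text{ and $\sigma$ makes the same move after visit $k$ at $\eta$ and at $\eta'$.}
\end{equation}
Here stopping counts as a move. To see this, take counterexamples with $\rho\to0$. Pass to a subsequence along which both configurations converge and $k$ and the two routes are constant. The two limits reveal identical parameters in the first $k$ visits, so $\sigma$ acts identically on them at visit $k$. This contradicts continuity on $\Gamma_0$.

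\subsection{The policy}

Fix a dense sequence in $\Gamma_0$. The policy starts at the first arm of $\sigma$. At its $k$th visit, it acts as follows.
\begin{itemize}
\item It takes $\lceil\sqrt L\rceil$ pilot samples and averages their sufficient statistics.
\item It seeks the first point $\eta'$ of the dense sequence whose route begins with the $k$ visits made, and whose expectation parameters differ from each of the $k$ pilot averages by less than $\rho/2$.
\item If such a point exists, it takes $\lceil L(u_k(\eta')+2\epsilon')\rceil$ more samples. It then moves as $\sigma$ does at $\eta'$. If $\sigma$ stops there, the policy declares a hypothesis $l$ with $Z_l(n)\ge L+\log2$, provided that there is one.
\end{itemize}
If no point or no hypothesis is found, the policy discards its data. It then runs $\pi_{SW}$ at tolerance $\alpha/2$, with $r=1$ and $b=\lceil R\rceil$.

By \eqref{eq:ville} and Proposition~\ref{prop:sweep}, this policy belongs to $\Pi(\alpha)$. Before any restart, it makes at most $B$ visits. The restart has expected delay $O(L)$ and $O(1)$ expected switches on $\Gamma$. Hence, for large $L$, all its expected criteria on $\Gamma$ are at most some $B_1$ that does not depend on $\epsilon'$.

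\subsection{Its cost}

Fix $\eta^0\in\Gamma_0\cap\Theta_l$. Let $L\to\infty$ while the true configuration $\eta\in\Gamma$ tends to $\eta^0$. With probability tending to one, all pilot averages are within $\rho/4$ of the expectation parameters of $\eta^0$.

On this event the policy follows $w(\eta^0)$, by induction on the visits. Indeed, points of the dense sequence close to $\eta^0$ qualify in the search, and \eqref{eq:agree} applies to $\eta^0$ and any qualifying point. At the end of the route,
\[
n/L\le|t(\eta^0)|+3B\epsilon'+o(1),\qquad N_i^n/L\ge t_i(\eta^0)+\epsilon'\ \text{ for each visited arm }i .
\]
We have $Q_i^n/L\to0$ in probability, and $N_i^n$, $Q_i^n$ and $t_i(\eta^0)$ all vanish for unvisited arms. So, with probability tending to one, Lemma~\ref{lem:stat} applies to the allocation $L(1+\epsilon'/(2B))\,t(\eta^0)$. By \eqref{eq:stable}, $F(t(\eta^0),\eta)\ge1-o(1)$. Hence $Z_l(n)\ge L+\log2$, and no restart occurs, with probability tending to one.

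Define
\[
\bar\psi_j(\eta^0)=\limsup_{\alpha\downarrow0,\ \Gamma\ni\eta\to\eta^0}E_\eta[C_j],\qquad\eta^0\in\Gamma,
\]
where $\eta=\eta^0$ is allowed. This function is upper semicontinuous and at most $B_1$. We have just shown that it is at most $H_j(\sigma,\eta^0)+3B\omega_j\epsilon'$ on $\Gamma_0$. For small $\epsilon'$, therefore,
\[
\sum_j\int\bar\psi_j\,d\mu_j<V(\mu)+\epsilon .
\]
Each $\bar\psi_j$ is a decreasing limit of continuous functions. So this inequality also holds for some continuous $\psi_j\ge\bar\psi_j$. The uniform bound in the proposition follows from the definition of $\bar\psi_j$ and the compactness of $\Gamma$. \hfill\IEEEQED

\section{Proofs for Section~\ref{sec:explicit}}\label{app:explicit}

\subsection{Proof of Theorem~\ref{thm:least}}

{\em Lower bound.} We prove that every efficient family satisfies
\begin{equation}\label{eq:saferoute}
P_\eta(a^\tau\text{ is safe at }\eta)\to1 .
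\end{equation}
By Lemma~\ref{lem:strong}, $(T^*(\eta)-\tau/L)^+\to0$ in probability. Efficiency then gives $\tau/L\to T^*(\eta)$ in probability. Use Lemma~\ref{lem:strong} again, together with the continuity of $F(\cdot,\eta)$. It follows that the distance from $N^\tau/L$ to $\cN^*(\eta)$ tends to zero in probability. The same holds at every other configuration.

Let $\eta'\in\Theta$ agree with $\eta$ on a set $\cS$ of arms. Let $N(\cS)$ be the vector of counts just before the policy first samples an arm outside $\cS$, or at time $\tau$ if it never does. This vector has the same law under $\eta$ and $\eta'$, and it is at most $N^\tau$. So, for each $\epsilon>0$,
\begin{equation}\label{eq:dominated}
P_\eta\big(N(\cS)/L\le t'+\epsilon\one\text{ for some }t'\in\cN^*(\eta')\big)\to1 .
\end{equation}

Whether a route is safe depends only on its set of pairs $(\cS_k,\cR_k)$, and there are finitely many such sets. Fix one that is unsafe. Each condition \eqref{eq:safe} is closed in $t$, and $\cN^*(\eta)$ is compact. Hence there are an $\epsilon>0$ and finitely many of these conditions that cannot all hold up to an error $\epsilon$, for any $t$ that vanishes outside $\cS_m$ and lies within $\epsilon$ of $\cN^*(\eta)$.

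If $a^\tau$ has this set of pairs, then $N_i^\tau=N_i(\cS_k)$ for all $i\in\cR_k$. By \eqref{eq:dominated}, the vector $t=N^\tau/L$ then meets all those requirements, outside an event of vanishing probability. So this set of pairs has vanishing probability, which proves \eqref{eq:saferoute}.

{\em Upper bound.} Let $w$ be a cheapest safe route, with its allocation $t$. Consider the plan that follows $w$ and dwells for $t_i$ at the last visit to arm $i$, as long as the revealed parameters agree with $\eta$.

Suppose that the true configuration is $\eta'$, and that the first disagreement occurs at visit $k+1$. Time has so far been spent only on the arms in $\cR_k$. The plan now visits all the arms with zero dwell time. By \eqref{eq:safe}, some member of $\cN^*(\eta')$ dominates its current allocation. It takes the one of least Euclidean norm, which is a Borel choice, and reaches it in one more pass over the arms. If no disagreement occurs, then $t$ is sufficient for $\eta'$, and \eqref{eq:safe} with $k=m$ shows that it is optimal.

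The total dwell time is thus always $T^*(\eta')$. The switching cost is $g(w)$ at $\eta$, and at most $g(w)+2Kg_{\max}$ elsewhere. These bounds form a regular target for the criteria $(\tau/L,W_g)$, so Theorem~\ref{thm:region} applies. \hfill\IEEEQED

\subsection{Proof of Corollary~\ref{cor:best}}

For the upper bound, follow a cheapest route through all the arms with zero dwell times. Then retrace it while spending an optimal allocation. By Theorem~\ref{thm:region}, the target $(T^*,2P_g)$ is achievable.

In best arm identification, $F(t,\eta)=0$ as soon as some $t_i=0$. So every optimal allocation is positive, and a safe route visits every arm. Let $j$ be the last arm that it discovers. As $\eta_j\to\infty$ with the other means fixed, $T^*$ tends to zero. By \eqref{eq:safe}, no arm can be retired before the first visit to $j$. The part of the route that ends at this visit and the part that begins there therefore both visit all the arms. So the route costs at least $2P_g$, and Theorem~\ref{thm:least} applies. \hfill\IEEEQED

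\subsection{Proof of Corollary~\ref{cor:odd}}

Let arm $l$ be odd, and put $\Delta=|\theta-\theta'|$ and $\lambda=(K-1)/(K-2)$. Minimising over the common mean under each alternative gives
\[
F(t,\eta)=\frac{\Delta^2}2\min_{m\ne l}\Big(\frac1{t_l}+\frac1{\sum_{i\ne l,m}t_i}\Big)^{-1}.
\]
The other $K-1$ arms must receive equal amounts in an optimal allocation. By the Cauchy--Schwarz inequality, that allocation is unique. It gives $t_o$ to the odd arm and $t_e$ to each other arm, where
\[
t_o=\frac{2(1+\sqrt\lambda)}{\Delta^2}\ >\ t_e=\frac{2(1+1/\sqrt\lambda)}{(K-2)\Delta^2}\ >\ 0 .
\]

{\em Lower bound.} Consider a safe route on which the odd arm is the $p$th arm discovered. It needs $K-1$ switches to discover the arms. It must also return to some of them.
\begin{itemize}
\item If $p=1$, apply \eqref{eq:safe} just before the second arm is discovered, with $\theta'\to\infty$. The odd arm cannot be retired then, so it must be revisited.
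\item If $p\ge2$, apply \eqref{eq:safe} just before the odd arm is discovered, with $\theta\to\infty$. All $p-1$ earlier arms must be revisited.
\item If $p=2$, also apply \eqref{eq:safe} just before the third arm is discovered. Use the configuration in which the first arm has mean $\theta'$ and all others have mean $\theta$. There arm $l$ receives only $t_e<t_o$, so it too must be revisited.
\end{itemize}
The route therefore has at least $s_p$ switches, where $s_1=K$, $s_2=K+1$, and $s_p=K+p-2$ for $p\ge3$.

Fix $\theta\ne\theta'$ and an efficient family. Let $q_{lp}$ be the probability that arm $l$ is the $p$th arm discovered, when $l$ is odd. This probability is unchanged if all the arms have mean $\theta'$. Hence $\sum_lq_{lp}\le1$ for each $p$. By \eqref{eq:saferoute}, $\sum_pq_{lp}\to1$ for each $l$, and so $\sum_lq_{lp}\to1$ for each $p$. Using \eqref{eq:saferoute} again, the average of $E_\eta[S]$ over the $K$ positions of the odd arm is asymptotically at least
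\[
\frac1K\sum_{p=1}^Ks_p=\frac{3(K-1)}2+\frac2K .
\]

{\em Upper bound.} Let a plan visit the arms in a uniformly random order. The configuration becomes known on arrival at the $\max(p,3)$th arm. Before then the plan does not dwell, with one exception. If the first two means differ, then $\Delta$ is known, and the plan dwells for $t_e$ at the second arm. Once the configuration is known, the plan gives the current arm and each later arm its optimal amount. It then returns to those earlier arms that have not yet received theirs.

This plan spends exactly $T^*(\eta)$ and makes exactly $s_p$ switches, and $p$ is uniform on $\{1,\ldots,K\}$. Theorem~\ref{thm:region} completes the proof. \hfill\IEEEQED

\end{document}
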